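# Origin and Limits of One-Parameter Scaling of NonOhmic Conduction in Multiscale Disordered Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-parameter scaling of nonlinear conductivity observed in manganites is derived for self-similar media in any dimension. The nonlinearity exponent is obtained exactly. Apart from borderline cases, the curves collapse at all fields if and only if a certain function of the microstructure lies below its chord. The scaling function then depends on the microscopic law only through its high-field power. It starts as $1+Cz^q$, up to bounded factors in $C$, with an anomalous exponent $q$ even when the microscopic law is analytic. For weakly modulated three-dimensional random media, $q$ and the boundary between scaling and nonscaling are found in closed form. An ordinary cubic nonlinearity gives $q=0.70$ to $1.27$ in three natural cases, compatible with the unexplained experimental bound $q<4/3$.

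## I. INTRODUCTION

Many disordered conductors leave the Ohmic regime at modest electric fields, and they do so in a strikingly regular way. In conducting polymers [1], in manganites near the metal-insulator transition (MIT) [2], and in several other materials [3], the conductivity at field $F$ obeys

$$\frac{\sigma(M,F)}{\sigma_o(M)}=\Phi\!\left(\frac{F}{F_o}\right),\tag{1}$$

$$F_o\sim\sigma_o^{\,x}.\tag{2}$$

Here $M$ is a control variable such as temperature, $\sigma_o$ is the Ohmic conductivity and $x$ is the nonlinearity exponent. Talukdar *et al.* [2] found that in manganites $x$ takes many values of both signs, and that one function $\Phi$ can accompany two different exponents. They also found that $\Phi(z)-1$ rises with a power below $4/3$. They concluded that $\Phi$ is compatible neither with an analytic *I-V* curve nor with multistep tunneling [4].

These observations raise three questions. Why should a single field scale emerge, does it emerge in every disordered medium, and what fixes $x$ and $\Phi$? Existing theory treats the two ends of the *I-V* curve separately. The first correction to Ohm's law is governed by a moment of the Ohmic local field [5–7], while pure power-law elements have exponents of their own [8]. The local-field moments are multifractal [9], which suggests many field scales. Bardhan *et al.* [3] accounted for Eqs. (1) and (2) in weakly localized films and in the critical region of the localization transition. Their general argument, however, assumes a single field scale.

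In this paper we answer the three questions for media that are inhomogeneous in the same way on many length scales. The power law (2) always holds. The collapse (1) is subject to a sharp geometrical criterion, which simple three-dimensional media can either satisfy or violate. When the criterion holds, the disorder itself generates a nonanalytic $\Phi$. The guiding idea is to regard $\Phi$ as a shock profile that travels along $\ln F$ under coarse graining. The chord criterion is borrowed from the theory of shocks [10]. Traveling fronts in hierarchical disordered systems [11] and evolution equations for iterated nonlinear composites [12] are known in other settings.

## II. MODEL

A material is described by its co-content $W(F)=\int_0^F\sigma(F')F'\,dF'$. Fix $m>0$ and put $p=m+2$. We call a law *regular* if $\sigma$ is continuous and nondecreasing, $\sigma(0)>0$, and $\sigma/F^m$ is nonincreasing with a positive limit. The two monotonicity conditions say that $W$ is convex in $F^2$ and concave in $F^p$. The cubic law ($m=2$) is regular, and so is any finite multistep-tunneling sum. For a regular law

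$$W(F)\ge\max(AF^2,BF^p),\qquad A=\sigma_o/2,\tag{3}$$

where $B=\lim_{F\to\infty}W/F^p$. The ratio of the two sides tends to 1 as $F\to0$ and as $F\to\infty$.

We start from any regular microscopic law $W_0$. The material of level $n+1$ is built from that of level $n$ by a fixed *generator* of one of two kinds.

(i) *Random continuum.* The local co-content is $c(\mathbf r)W_n(a(\mathbf r)|\mathbf E|)$. The fields $a,c$ are jointly stationary, ergodic and isotropic in $d$ dimensions, and lie between positive constants. Successive levels are widely separated in length, so each is homogenized before the next [13]. A trial field $\mathbf E$ is stationary and curl free with prescribed mean of magnitude $F$. We put $\mathbf f=a\mathbf E/F$.

(ii) *Hierarchical network.* The generator is any finite two-terminal network whose bonds are made of level-$n$ material. Ideally metallic bonds are contracted and insulating bonds are deleted; the terminals remain distinct and connected. Here $\mathbf f$ is $a$ times the fraction of the bias that falls across a bond. For a $d$-dimensional block $b$ times the size of a bond, $a=b$ and $c=b^{-d}$.

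Let $f=|\mathbf f|$, and let $\langle\cdot\rangle$ be the spatial average, or the sum over bonds, *with the weight $c$ included*. In both cases Kirchhoff's laws give

$$W_{n+1}(F)=\min_{\mathbf f}\,\langle W_n(Ff)\rangle .\tag{4}$$

The minimum is attained, by convexity and coercivity. Current conservation says that the minimizer satisfies, for every trial field $\mathbf f'$,

$$\langle\sigma_n(Ff)\,\mathbf f\cdot(\mathbf f'-\mathbf f)\rangle=0 .\tag{5}$$

The control variable sets $n$, the logarithm of the ratio of the largest inhomogeneity to the smallest. This is our idealization of phase separation in manganites, which is seen from nanometers to nearly a micron [14].

For pure powers $2\le r\le p$ define

$$H(r)=\ln\min_{\mathbf f}\langle f^r\rangle,\qquad L_r(\rho)=\ln\langle f_r^{\,\rho}\rangle ,\tag{6}$$

where $\mathbf f_r$ is the unique minimizer. Thus $\mathbf f_2$ is the Ohmic field pattern, and each $L_r$ is convex.

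We assume that $L_2(p)$ is finite. This is automatic for networks and is checked below for the continuum example. Two standard facts about the continuum are also used. Trial fields with finite $p$th moment are dense among those with finite $r$th moment [13]. By higher integrability [15] and the ergodic theorem, $L_p$ is finite slightly beyond $p$.

For a pure power, Eq. (5) gives $\langle f_r^{r-1}f\rangle\ge e^{H(r)}$. Hölder's inequality then yields the first of the bounds

$$\rho H(r)-(\rho-1)L_r\!\left(\frac{\rho(r-1)}{\rho-1}\right)\le H(\rho)\le L_r(\rho).\tag{7}$$

The second follows by using $\mathbf f_r$ as a trial field. The bounds have the same value and slope at $\rho=r$. Hence the one-sided derivatives $H'(2)=L_2'(2)$ and $H'(p)=L_p'(p)$ exist.

## III. RESULTS

Define

$$v=\sup_{2<r\le p}\frac{H(r)-H(2)}{r-2},\qquad \bar v=\frac{H(p)-H(2)}{m}.\tag{8}$$

The *chord* of $H$ is the line $H(2)+\bar v(r-2)$.

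**Theorem 1 (power law).** For every generator, $\sigma_{o,n}=\sigma_{o,0}e^{nH(2)}$. The field at which $\sigma_n/\sigma_{o,n}$ first reaches any fixed value above 1 is $e^{-nv+o(n)}$. Thus, if $H(2)\ne0$, Eq. (2) holds with

$$x=-v/H(2).\tag{9}$$

**Theorem 2 (criterion for collapse).**

(a) Suppose that

$$H\text{ lies strictly below its chord on }(2,p),\qquad H'(2)<\bar v<H'(p).\tag{10}$$

Then $v=\bar v$. There is a function $\Phi$, depending only on the generator and on $m$, such that for every regular $W_0$

$$\sup_{F\ge0}\left|\frac{\sigma_n(F)}{\sigma_{o,n}\Phi(F/F_n)}-1\right|\to0,\qquad F_n=\left(\frac{A_0}{B_0}\right)^{1/m}e^{-nv}.\tag{11}$$

(b) If $H$ exceeds its chord anywhere, no choice of $\Phi$ and $F_n$ gives this uniform convergence.

(c) Suppose $v=H'(2)$ and the nonzero values of $f_2$ are not all equal. Then even the onset region fails to collapse: for no choice of $F_n$ does $\sigma_n(F_nz)/\sigma_{o,n}$ converge pointwise to a finite, nonconstant $\Phi$ with $\Phi(0^+)=1$.

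Parts (a) and (b) leave out only generators for which $H$ touches its chord, or is tangent to it at an end, without crossing it.

**Theorem 3 (anomalous onset).** Under condition (10), the equation

$$L_2(2+q)=H(2)+qv\tag{12}$$

has exactly one root in $(0,m]$. For some constants $C_1,C_2>0$,

$$C_1z^q\le\Phi(z)-1\le C_2z^q,\qquad 0<z\le1 .\tag{13}$$

Moreover $q<m$ unless $\mathbf f_2=\mathbf f_p$, that is, unless the field pattern is the same at low and high bias.

The proofs rest on three lemmas. The letter $C$ denotes constants that may change from line to line.

**Lemma 1.** Each $W_n$ is regular, with $A_n=A_0e^{nH(2)}$ and $B_n=B_0e^{nH(p)}$.

*Proof.* Suppose $W_n$ is regular. Let $\mathbf f$ be the minimizer at $F$, and put $\sigma=\sigma_n(Ff)$ and $P=F^2\langle\sigma f^2\rangle$. We claim that for all $\lambda>0$

$$P\,\frac{\lambda^2-1}{2}\le W_{n+1}(\lambda F)-W_{n+1}(F)\le P\,\frac{\lambda^p-1}{p}.\tag{14}$$

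The upper bound follows from concavity in $F^p$, with $\mathbf f$ as trial field. For the lower bound, convexity in $F^2$ gives

$$W_n(\lambda Ff')\ge W_n(Ff)+\tfrac12\sigma F^2(\lambda^2f'^2-f^2),$$

and Eq. (5) gives $\langle\sigma f'^2\rangle\ge\langle\sigma f^2\rangle$.

By Eq. (14), $W_{n+1}$ is differentiable with $FW_{n+1}'=P$, convex in $F^2$ and concave in $F^p$. Equation (3) gives $W_{n+1}\ge\max(A_ne^{H(2)}F^2,B_ne^{H(p)}F^p)$. The trial fields $\mathbf f_2$ and $\mathbf f_p$, with dominated convergence, give matching upper bounds as $F\to0$ and $F\to\infty$. ∎

We measure the departure from Ohm's law by two functions,

$$\psi(F)=\frac{W(F)}{AF^2}-1,\qquad \chi(F)=\min_{t\ge0}\left[(t-1)^2+t^2\psi(tF)\right].$$

Both are nondecreasing, $0\le\chi\le\min(\psi,1)$, and $\chi>0$ wherever $\psi>0$. Since $\sigma$ is nondecreasing,

$$\psi(F)\le\sigma(F)/\sigma_o-1\le\tfrac43\,\psi(2F).\tag{15}$$

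Let $\mathbb E(\cdot)=\langle f_2^2\,\cdot\,\rangle/\langle f_2^2\rangle$ be the average weighted by Ohmic dissipation. Then $\mathbb E\ln f_2=H'(2)$.

**Lemma 2.** For all $F$,

$$\psi_{n+1}(F)\le\mathbb E\,\psi_n(Ff_2),\qquad \chi_{n+1}(F)\ge\mathbb E\,\chi_n(Ff_2).\tag{16}$$

*Proof.* The first bound uses $\mathbf f_2$ as trial field in Eq. (4). For the second, take any trial field and any $t\ge0$, and insert $tf/f_2$ in the minimum defining $\chi_n(Ff_2)$. Since $\langle ff_2\rangle\ge\langle f_2^2\rangle$,

$$\mathbb E\,\chi_n(Ff_2)\le1-2t+\frac{\langle W_n(tFf)\rangle}{A_{n+1}F^2}.$$

The minimum of the right side over $\mathbf f$ and $t$ is $\chi_{n+1}(F)$. ∎

We now choose units with $A_0=B_0=1$ and pass to a frame moving with speed $w$. Multiplying $a$ by $e^{-w}$ and $c$ by $e^{2w-H(2)}$ only changes the units at each level. Call the resulting map (4) $T$. Then

$$T^nW_0(z)=\frac{W_n(e^{-nw}z)}{A_ne^{-2nw}},\qquad Tz^r=e^{\tilde H(r)}z^r,$$

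where $\tilde H(r)=H(r)-H(2)-w(r-2)$. The map $T$ preserves inequalities and commutes with multiplication by positive constants. In the proofs below, $f$ and $\langle\cdot\rangle$ refer to the moving frame.

**Lemma 3.** Suppose that $\tilde H<0$ on $(2,p)$ and $\tilde H'(2)<0$. Suppose also that either $\tilde H(p)<0$, or $\tilde H(p)=0<\tilde H'(p)$. Then $S_\epsilon(z)=z^2(1+z^\epsilon)^{m/\epsilon}$ satisfies $TS_\epsilon\le S_\epsilon$ for all small $\epsilon>0$.

*Proof.* Put $\theta=z^\epsilon/(1+z^\epsilon)$. For any trial field with finite $p$th moment,

$$\frac{TS_\epsilon(z)}{S_\epsilon(z)}\le G_\epsilon(\theta)=\left\langle f^2(1-\theta+\theta f^\epsilon)^{m/\epsilon}\right\rangle .$$

For $\epsilon\le m$, $G_\epsilon$ is continuous and convex on $[0,1]$. By the inequality between power means, it decreases to $\langle f^{2+m\theta}\rangle$ as $\epsilon\downarrow0$.

If $\tilde H(2+m\theta_0)<0$, some trial field therefore gives $G_\epsilon<1$ on a neighborhood of $\theta_0$ for all small $\epsilon$. Near $\theta=0$ use $\mathbf f_2$. Then $G_\epsilon(0)=1$, and $\tilde H'(2)<0$ gives a $\theta_1>0$ with $G_\epsilon(\theta_1)<1$ for small $\epsilon$. By convexity, $G_\epsilon\le1$ on $[0,\theta_1]$. If $\tilde H(p)=0$, the same argument with $\mathbf f_p$ applies near $\theta=1$. Finitely many of these neighborhoods cover $[0,1]$. ∎

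Put $U_0=\max(z^2,z^p)$. We have $S_\epsilon\ge U_0$, and $S_\epsilon\to\infty$ uniformly on compact subsets of $(0,\infty)$ as $\epsilon\to0$. Hence, for any $\eta>0$ and all small $\epsilon$,

$$U_0\le W_0\le(1+\eta)S_\epsilon .\tag{17}$$

**Proof of Theorem 1.** Lemma 1 gives $\sigma_{o,n}$. Since $W_0\ge F^r$ for $2\le r\le p$,

$$1+\psi_n(F)\ge e^{n[H(r)-H(2)]}F^{r-2}.\tag{18}$$

By Eq. (15), the onset field is at most $e^{-nv+o(n)}$. For any $w>v$, Lemma 3 applies, and Eq. (17) gives

$$1+\psi_n(e^{-nw}z)\le(1+\eta)(1+z^\epsilon)^{m/\epsilon}.$$

Take $\eta$ and then $z$ small. By Eq. (15), the onset field is at least a positive constant times $e^{-nw}$. ∎

**Proof of Theorem 2(a).** Take $w=\bar v$, so that $T$ fixes both $z^2$ and $z^p$.

*Existence of fixed points.* We have $TU_0\ge U_0$ and $TS_\epsilon\le S_\epsilon$. So $T^nU_0$ increases to a function $U$, and $T^nS_\epsilon$ decreases to a function $\bar U\ge U$. All these functions are convex and lie between $U_0$ and $S_\epsilon$, whose ratio tends to 1 at both ends. The convergence is therefore uniform in ratio on $(0,\infty)$. Because $T$ preserves bounds on ratios, $U$ and $\bar U$ are fixed points.

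*Uniqueness.* Suppose $\kappa=\sup\bar U/U>1$. The supremum is attained on a compact set $K\subset(0,\infty)$. For $z\in K$, let $\mathbf f$ be a minimizer for $U$ at $z$. Then

$$\kappa U(z)=\bar U(z)\le\langle\bar U(zf)\rangle\le\kappa\langle U(zf)\rangle=\kappa U(z).$$

Hence $zf\in K$ almost everywhere on $\{f>0\}$.

Let $g_r(z)=z^r/U(z)$, and choose $z$ to maximize $g_2^2+g_p^2$ on $K$. Under the probability weight $U(zf)/U(z)$, the mean of $g_r(zf)$ is $g_r(z)\langle f^r\rangle$. For $r=2,p$ this is at least $g_r(z)$. The mean of $g_2^2(zf)+g_p^2(zf)$, however, is at most its value at $z$. Both variances therefore vanish, and $g_r(zf)=g_r(z)$ for $r=2,p$.

Dividing these two equalities shows that $f=1$ wherever $f>0$. The equation $TU=U$ then gives $\langle f^2\rangle=1$, so $\mathbf f=\mathbf f_2$. This makes $\tilde H'(2)=\mathbb E\ln f_2=0$, contrary to (10). Thus $\bar U=U$ for every small $\epsilon$.

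*Convergence.* By Eq. (17), $T^nW_0/U\to1$ uniformly. The limit $U$ is convex in $z^2$ and concave in $z^p$, so it is differentiable and regular. Every regular law obeys Eq. (14) with $P=zW'$, and $2W\le P\le pW$. If two regular laws agree to relative accuracy $\eta$, the choice $\lambda=1+\sqrt\eta$ shows that their derivatives agree to relative accuracy $O(\sqrt\eta)$. This proves Eq. (11) with $\Phi(z)=U'(z)/2z$. ∎

**Proof of Theorem 2(b).** Suppose the curves collapse uniformly with scales $F_n$. For large $n$, the functions $\sigma_n(F_nz)/\sigma_{o,n}$ then agree with one another within a factor 2. Letting $z\to\infty$ and using Lemma 1 shows that $F_ne^{n\bar v}$ stays between positive constants. Hence $\psi_n(e^{-n\bar v})$ is bounded. This contradicts Eq. (18) at a point $r$ where $H$ exceeds its chord. ∎

**Proof of Theorem 2(c).** Suppose such a limit exists. Then $F_n$ is comparable to an onset field. By Theorem 1, $F_{n+1}/F_n\ge e^{-v-o(1)}$ along a subsequence. The functions $\chi_n(F_nz)$ converge locally uniformly to a bounded nondecreasing $\chi\not\equiv0$ with $\chi(0^+)=0$.

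In the frame $w=v$, Lemma 2 gives $\chi(z)\ge\mathbb E\chi(ze^X)$ with $X=\ln f_2$. The variable $X$ has mean zero and is not constant, so a random walk with these steps exceeds every level. Optional stopping gives $\chi(z)\ge\sup\chi$ for every $z>0$. This contradicts $\chi(0^+)=0$. ∎

**Proof of Theorem 3.** In the frame $w=v$, put $X=\ln f_2$. Equation (12) reads $\mathbb Ee^{qX}=1$. The left side is convex in $q$ and equals 1 at $q=0$, where its slope is negative. At $q=m$ it equals $\langle f_2^p\rangle\ge1$, with equality only if $\mathbf f_2=\mathbf f_p$. This proves the statements about the root. If $\mathbf f_2=\mathbf f_p$, then $z^2+z^p$ is a fixed point, so it equals $U$ and Eq. (13) is immediate.

For $q<m$ we use Cramér's argument for ruin probabilities [16]. Let $Y_k$ be the random walk with steps $X$, which drifts to $-\infty$. Let $\tau$ be the first $k$ with $ze^{Y_k}\ge2$. For the fixed point $U$, Lemma 2 makes $\psi(ze^{Y_k})$ a submartingale and $\chi(ze^{Y_k})$ a supermartingale. Also $\psi(0^+)=0$, $\chi(2)>0$, and $\psi(z)\le Cz^m$ for $z\ge2$. Stopping at $\tau$ gives, for $z<2$,

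$$\chi(2)\,\mathbb P(\tau<\infty)\le\chi(z)\le\psi(z)\le C\,\mathbb E\!\left[e^{mD};\tau<\infty\right],$$

where $D=Y_\tau+\ln(z/2)\ge0$ is the overshoot.

Reweight each step by $e^{qX}$, and denote the new average by $\mathbb E^*$. The walk now has positive drift, and the bounds become

$$\chi(2)(z/2)^q\,\mathbb E^*e^{-qD}\le\psi(z)\le C(z/2)^q\,\mathbb E^*e^{(m-q)D}.$$

A transient walk visits any unit interval a bounded number of times on average. Summing over the unit intervals from which the last step may start,

$$\mathbb E^*e^{(m-q)D}\le C\sum_{j\ge0}e^{-(m-q)j}\,\mathbb Ee^{mX}.$$

This bound is finite and independent of $z$. By Jensen's inequality it also bounds $\mathbb E^*e^{-qD}$ away from zero. Equation (15) now gives Eq. (13). ∎

**A metal-insulator network.** Take $m=2$. Let the generator be one bond, representing a metallic channel with a single gap, in parallel with six chains. Each chain has two single bonds and two bundles of eight parallel bonds, all in series. Constant factors in $a$ and $c$ affect neither (10) nor (12), so we set them to 1.

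In a chain, the single bonds and the bundles have $f_2=4/9$ and $1/18$, and $f_4=1/3$ and $1/6$. Hence

$$e^{H(2)}=\tfrac{11}{3},\quad e^{H(4)}=\tfrac{11}{9},\quad\langle f_2^3\rangle=\tfrac{503}{243},\quad\langle f_4^3\rangle=\tfrac{17}{9}.$$

Both third moments are below the chord value $11/\sqrt{27}$. Convexity of $L_2$ on $[2,3]$ and of $L_4$ on $[3,4]$ then proves (10). Equation (12) becomes

$$1+12(4/9)^{2+q}+96\,(1/18)^{2+q}=\tfrac{11}{3}\,3^{-q/2}.$$

The two sides are $2.07$ and $2.12$ at $q=1$, and $1.81$ and $1.76$ at $q=4/3$. Thus $1<q<4/3$.

By contrast, let the generator be a single chain of bundles of unequal sizes $n_i$, as in the links-and-blobs model of a percolation backbone [9]. Then $H(r)=-(r-1)\ln\sum_in_i^{-1/(r-1)}$. This is concave, so $v=H'(2)$ and Theorem 2(c) excludes collapse.

**A three-dimensional random medium.** Let $\zeta(\mathbf r)$ be any bounded, stationary, ergodic and isotropic field with mean 0 and variance 1. It may, for instance, take one value in each of two phases. Put

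$$a=a_0e^{\delta\zeta},\qquad c=c_0e^{(s-2)\delta\zeta}.$$

Each level then modulates the local Ohmic conductivity by $e^{s\delta\zeta}$ and the local onset field by $e^{-\delta\zeta}$.

**Theorem 4.** Let $d=3$ and

$$q_0=\frac{m}{1-\frac23s+\frac15s^2}\int_0^1\frac{(1-2u^2)(1-su^2)^2}{1+mu^2}\,du .\tag{19}$$

If $q_0>0$, condition (10) holds for all small $\delta\neq0$, and $q\to q_0$ as $\delta\to0$. If $q_0<0$, then $H$ exceeds its chord for all small $\delta\neq0$, and there is no uniform collapse.

*Proof.* Set $a_0=c_0=1$ and $t_r=s+r-2$. Let $\mathbf n$ be the direction of the mean field, and let an overbar denote the unweighted average. Then $\langle f^r\rangle=\overline{e^{t_r\delta\zeta}|\mathbf E/F|^r}$. The second-order expansion of the minimum is due to Blumenfeld and Bergman [17]. We need it with error bounds, and also for $L_r(\rho)$.

Define a gradient field by the Fourier multiplier

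$$\hat{\mathbf g}_r=-\gamma_r\,u\,\frac{\mathbf k}{|\mathbf k|}\,\hat\zeta,\qquad\gamma_r=\frac{t_r}{1+(r-2)u^2},\qquad u=\frac{\mathbf n\cdot\mathbf k}{|\mathbf k|}.$$

By the Calderón–Zygmund inequality for stationary fields [18], its moments are finite, uniformly for $r\in[2,p]$. Put $\mathbf N=\mathbf n+\delta\mathbf g_r$. The multiplier is chosen so that the current $e^{t_r\delta\zeta}|\mathbf N|^{r-2}\mathbf N$ is divergence free up to a remainder of $L^2$ norm $O(\delta^2)$.

Write the true minimizer as $\mathbf E/F=\mathbf N+\mathbf h$. For $r\ge2$, the Taylor remainder

$$|\mathbf N+\mathbf h|^r-|\mathbf N|^r-r|\mathbf N|^{r-2}\mathbf N\cdot\mathbf h$$

lies between positive multiples of $|\mathbf N|^{r-2}|\mathbf h|^2+|\mathbf h|^r$. Let $Q$ be the mean of the latter quantity. Minimality gives $Q\le C\delta^2\|\mathbf h\|_2$. The event $|\mathbf N|<1/2$ has probability $O(\delta^4)$, so $\|\mathbf h\|_2^2\le CQ+C\delta^4$. Hence $\|\mathbf h\|_2=O(\delta^2)$ and $Q=O(\delta^4)$.

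For $r=2$ the problem is linear and its Neumann series converges in $L^p$ for small $\delta$. This gives $\|\mathbf h\|_p=O(\delta^2)$, and in particular $L_2(p)<\infty$.

Now let $2\le\rho\le r$, or $2\le\rho\le p$ if $r=2$. Dropping $\mathbf h$ changes $\langle f_r^\rho\rangle$ by $O(\delta^3)$. Indeed, the term linear in $\mathbf h$ is $O(\delta)\|\mathbf h\|_2$ because $\bar{\mathbf h}=0$, and the Taylor remainder is $O(\delta^4)$. Isotropy makes $|u|$ uniform on $[0,1]$ under the spectral measure of $\zeta$. Expanding in $\delta$ gives $L_r(\rho)=\frac12\delta^2\ell_r(\rho)+O(\delta^3)$, uniformly, with

$$\ell_r(\rho)=\int_0^1\left[t_\rho^2-2\rho t_\rho u^2\gamma_r+\rho u^2\big(1+(\rho-2)u^2\big)\gamma_r^2\right]du .\tag{20}$$

In particular $H(r)=\frac12\delta^2\ell(r)+O(\delta^3)$, where

$$\ell(2+\mu)=\int_0^1(1-2u^2)\frac{(s+\mu)^2}{1+\mu u^2}\,du .$$

The integrand in Eq. (20) is smallest when $\gamma_r=\gamma_\rho$. So the parabola $\ell_r(\rho)$ is tangent to $\ell$ at $\rho=r$.

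Taking the second divided difference at $0,\mu,m$ shows that $\ell(2+\mu)$ minus its chord equals $-\mu(m-\mu)\Delta(\mu)$, where

$$\Delta(\mu)=\int_0^1\frac{(1-2u^2)(1-su^2)^2}{(1+\mu u^2)(1+mu^2)}\,du .$$

The number $\Delta(0)$ has the sign of $q_0$. If it is negative, $\ell$ exceeds its chord somewhere, and so does $H$ for small $\delta$.

Suppose $\Delta(0)>0$. The integrand changes sign only at $u^2=1/2$, so $\Delta(\mu)\ge\Delta(0)/(1+\mu/2)>0$ on $[0,m]$. By tangency, $\ell_2$ is below the chord at some $\rho_1$ near 2, and $\ell_p$ is below it at some $\rho_2$ near $p$. For small $\delta$ the same holds for $L_2$ and $L_p$. Their convexity gives (10) on $(2,\rho_1]$ and $[\rho_2,p)$, including the two slope conditions. Uniform convergence gives it on $[\rho_1,\rho_2]$.

Finally, $\ell_2(2+q)$ minus the chord equals

$$-m\Delta(0)\,q+q^2\int_0^1(1-su^2)^2du .$$

This changes sign at $q_0$, so the root of Eq. (12) tends to $q_0$. ∎

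The integral in Eq. (19) is elementary. For $m=2$,

$$q_0\simeq\frac{0.7020+0.0354\,s-0.0578\,s^2}{1-\frac23s+\frac15s^2}.$$

For weak modulation, uniform collapse therefore holds between $s\simeq-3.19$ and $s\simeq3.80$ and fails outside this interval. The exponent $q_0$ vanishes continuously at both ends. Table I lists three natural cases.

**TABLE I.** Onset exponent $q_0$ in three dimensions, from Eq. (19).

| Local quantity that is uniform | $s$ | Cubic law, $m=2$ | Tunneling law, $m=4/3$ |
|---|---|---|---|
| Ohmic conductivity | 0 | 0.70 | 0.47 |
| Onset current density | 1 | 1.27 | 0.88 |
| Onset power density | 2 | 1.16 | 0.78 |

## IV. DISCUSSION

The theorems have a simple reading. Where $W$ is locally a power $F^r$, one level raises $\ln W$ by $H(r)$. That part of the curve consequently moves toward lower $\ln F$ with speed $H'(r)$. Under condition (10) the high-field part overtakes the Ohmic part, and the crossover is compressed into a front of fixed shape. Its speed is the Rankine–Hugoniot speed $\bar v$, and (10) is the analog of Oleinik's condition [10]. If $H$ crosses its chord, the crossover spreads without limit.

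Reference [2] asked whether Eq. (1) is a universal property of disordered systems. Theorems 2 and 4 show that it is not. It does hold over an open range of parameters, without fine tuning and for every regular microscopic law of the given $m$.

The results have definite limits. They are asymptotic in $n$, and no rate of convergence is proved. Self-similarity, and separation of scales in the continuum, are assumptions whose accuracy for a given manganite is untested. When $H$ crosses its chord but $v>H'(2)$, we have not decided whether the onset region alone collapses.

### A. Third harmonic resistance, $R_{3\omega}$

Reference [2] proposed to extract $x$ from $R_{3\omega}\sim R_o^{3+2x}I^2$, assuming that $\Phi$ is analytic. Take $m=2$ and $\psi_0\simeq b_0F^2$ at small $F$, with $b_0>0$. Whenever $\psi_n\simeq b_nF^2$ we also have $\chi_n\simeq b_nF^2$. The two bounds in Eq. (16) then coincide as $F\to0$ and give the known moment formula [6], $b_{n+1}=b_n\mathbb Ef_2^2$. At vanishing current, therefore, $R_{3\omega}\sim R_o^{3+2x_3}I^2$. Under condition (10),

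$$x_3=x-\frac{L_2(4)-H(4)}{2H(2)} .\tag{21}$$

The two exponents agree only if $q=2$. In this model a collapse with $q<2$ implies that the third harmonic measures a different exponent. Measuring both on one sample would test the mechanism.

### B. Scaling function, $\Phi$

An onset power below $4/3$ does not rule out analytic or multistep-tunneling conduction at the microscopic level. Far below $F_n$, the excess conductivity comes from rare regions where the field has been amplified over many levels into the nonlinear range. The proof of Theorem 3 shows that these regions have weight of order $z^q$ in the Ohmic dissipation.

Of the trial powers $0.5$, $1$ and $4/3$ in Ref. [2], the first was incompatible with the data and the last rose too fast. The cubic entries of Table I, and the network example, lie between these two. This is a consistency check and not a fit, since $q$ describes $z\to0$ while the data cover a finite range.

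### C. Nonlinearity exponents, $x$

Multiplying $a$ and $c$ by constants $a_0$ and $c_0$ leaves the map $T$ in the frame of the front unchanged. It therefore changes neither $\Phi$ nor $q$, but it changes the exponent to

$$x=-\frac{v+\ln a_0}{H(2)+\ln(c_0a_0^2)} .\tag{22}$$

In a network such factors arise from placing metal in series with the generator, or insulator in parallel with it. One scaling function is thus compatible with a continuum of exponents of both signs. This offers a mechanism for the common $\Phi$ and unequal exponents found on the two sides of the MIT [2]. The model gives no reason for the quantization of $x$ reported in Ref. [3].

### D. Field scale, $F_o$

The onset field is the microscopic one multiplied by $e^{-nv}$. A reduction by three orders of magnitude needs only $nv\approx7$. A low onset field is therefore not, by itself, evidence for electronically soft phases. Nor does a dominant length guarantee a single field scale. Every medium considered here has a well-defined largest length, including those for which Eq. (1) fails.

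## V. CONCLUSION

In summary, for self-similar media the scaling of nonOhmic conductivity follows from Kirchhoff's laws and one geometrical condition. The function $H(r)$ fixes the nonlinearity exponent and decides whether the curves collapse. Together with the Ohmic field distribution, it also fixes an anomalous onset exponent, which is explicit for weak modulation in three dimensions. Nonuniversal exponents, a shared scaling function and a nonanalytic onset, all reported in manganites, arise here from one mechanism. Extending the continuum result to media without separation of scales remains open.
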